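\documentclass[12pt]{amsart}
\usepackage{amssymb, booktabs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Fn}{\mathcal{F}_{n}}
\newcommand{\Fncpt}{\bar{\mathcal{F}}_{n}}
\newcommand{\Op}{\mathrm{O}^{+}}
\newcommand{\Ost}{\tilde{\mathrm{O}}^{+}}

\begin{document}

\title[Universal holomorphic symplectic varieties]{Low weight cusp forms and universal holomorphic symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
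We give a simpler proof of Ma's theorem on the Kodaira dimension of $n$-fold universal families of holomorphic symplectic varieties. A mean value estimate along the fibers shows that a single cusp form makes the Kodaira dimension maximal for all $n$ beyond a bound given by its weight. Neither subadditivity of Kodaira dimension nor dimension formulae for modular forms are needed. The proof also improves the known bounds, and finds the exact transition point for the Lehn-Lehn-Sorger-van Straten eightfolds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The constructions of Beauville-Donagi \cite{BD}, Debarre-Voisin \cite{DV}, Lehn-Lehn-Sorger-van~Straten \cite{LLSS}, Iliev-Ranestad \cite{IR}, O'Grady \cite{OG} and Iliev-Kapustka-Kapustka-Ranestad \cite{IKKR} give six families $\F\to\M$ of polarized holomorphic symplectic manifolds, each over a unirational base of dimension $20$. Ma \cite{Ma} showed that the $n$-fold fiber product $\Fn$ of $\F$ over $\M$ ceases to be unirational as $n$ grows, and eventually has Kodaira dimension $20$. Our purpose is to give a simpler proof of his theorem. It comes out in the following stronger form.

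\begin{theorem}\label{thm:main}
For the six families above, $\Fn$ has the following properties.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
 & BD & DV & LLSS & IR & OG & IKKR \\ \midrule
unirational for $n\leq$ & 13 & 5 & 6 & 1 & 0 & 0 \\ \midrule
$\kappa\geq 0$ for $n\geq$ & 14 & 6 & 7 & 4 & 11 & 14 \\ \midrule
$\kappa=20$ for $n\geq$ & 15 & 7 & 8 & 4 & 12 & 14 \\ \bottomrule
\end{tabular}
\end{center}
For every family $\F\to\M$ of lattice-polarized holomorphic symplectic manifolds with dominant and generically finite period map, we have $\kappa(\Fn)=\dim\M$ for all large $n$.
\end{theorem}

The bounds in \cite[Theorem 1.1]{Ma} are $(13,5,5,1,0,0)$ for unirationality, $(14,6,7,6,11,16)$ for $\kappa\geq0$ and $(23,13,12,12,19,20)$ for $\kappa>0$, with no explicit bound for $\kappa=20$. So Theorem \ref{thm:main} contains that theorem, and confirms the sudden transition expected there.

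Let $b=\dim\M$ and let $2d$ be the dimension of the fibers. Ma's proof turns cusp forms of weight exactly $b+dn$ into canonical forms on $\Fn$. It then needs Kawamata's subadditivity theorem \cite{Ka} to pass from one $n$ to the next. For $\kappa>0$ it needs two cusp forms of the same admissible weight, which are found in each case by Gritsenko lifting and dimension formulae for vector-valued modular forms.

We replace all of this by one statement (Theorem \ref{thm:cusp}):
\[
S_{k}(\Gamma,\det)\ne0, \quad b\leq k<b+dn \quad\Longrightarrow\quad \kappa(\Fn)=b.
\]
The reason is that the normalized symplectic form has the same $L^{2}$ norm on every fiber. By the mean value inequality it is therefore bounded at the general points of the boundary of any smooth compactification. In five cases the only explicit modular form needed is now one quasi-pullback of the Borcherds form $\Phi_{12}$. In the sixth we multiply it by one explicit lift to correct a sign.

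Unirationality is proved without modular forms. For BD and DV, where \cite{Ma} argues by contradiction from $\kappa\geq0$, we use linear algebra. The LLSS case, treated in \cite{Ma} through degenerations of twisted cubics on singular cubic surfaces, follows at once from the BD case by a rational map of Voisin \cite{Vo}.

Several ideas are borrowed. The passage from cusp forms to canonical forms, the embeddings into $E_{8}$ and the idea of the sign correction are from \cite{Ma}. For $K3$ surfaces, the forms of intermediate degree attached to cusp forms are studied in \cite{Ma3}. In the same setting, the implication above appears in \cite{Ma2} conditionally on the existence of a good compactification, and a sudden transition is anticipated in \cite{BM}. Multiplying a power of one cusp form by arbitrary modular forms is the low weight cusp form trick of \cite{GHS07}. The induction in \S\ref{sec:BD} is the hyperplane method of Castelnuovo and Hartshorne-Hirschowitz \cite{HH}. No result of \cite{Ma}, \cite{Ma2} or \cite{Ma3} is used in the proof.

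In \S\ref{sec:prelim} we collect the background. In \S\ref{sec:cusp} we prove Theorem \ref{thm:cusp} and the last assertion of Theorem \ref{thm:main}. The columns of the table are established in \S\ref{sec:BD} -- \S\ref{sec:EPW}.

We work over $\C$. Root lattices are negative-definite and $U$ is the hyperbolic plane. All assertions are birational, so we shrink $\M$ freely. In each example, $\M$ is the quotient by ${\rm PGL}_{6}$ or ${\rm PGL}_{10}$ of an open set of stable parameters with trivial stabilizer. Since $\F_{n+1}$ dominates $\Fn$, unirationality has to be checked only for the largest $n$.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation for symplectic manifolds (\S\ref{ssec:HSV}) and modular forms (\S\ref{ssec:modular}), and record a criterion for rationality (\S\ref{ssec:incidence}).

\subsection{Holomorphic symplectic manifolds}\label{ssec:HSV}

Let $X$ be a holomorphic symplectic manifold of dimension $2d$. Thus $X$ is compact, K\"ahler and simply connected, and $H^{0}(\Omega^{2}_{X})$ is spanned by a symplectic form $\sigma$. The Beauville form $q$ on $H^{2}(X,\C)$ satisfies the Fujiki relation
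\begin{equation}\label{eqn:Fujiki}
\int_{X}v^{2d}=c\cdot q(v,v)^{d},
\end{equation}
where $q$ and $c>0$ are invariant under deformation (\cite{Be}, \cite{Fu}). We have $q(\sigma,\sigma)=0$, $q(\sigma,\bar\sigma)>0$ and $q(\sigma,H^{1,1})=0$. We call $\sigma$ \textit{normalized} if $q(\sigma,\bar\sigma)=1$. This fixes it up to a scalar of absolute value $1$.

For a lattice $L$ of signature $(2,b)$, let $\D$ be a component of
\[
\{\,[z]\in\proj L_{\C} \mid (z,z)=0,\ (z,\bar z)>0\,\}.
\]
Let $\Op(L)$ be the group of isometries preserving $\D$, and $\Ost(L)$ its subgroup acting trivially on $L^{\vee}/L$.

A \textit{lattice-polarized family} is a smooth proper algebraic family $\pi\colon\F\to\M$ of holomorphic symplectic manifolds over an irreducible base, with a local system of hyperbolic sublattices of type $(1,1)$ in $R^{2}\pi_{*}\Z$. Let $L$ be the fiber of its orthogonal complement. If $\Gamma\subset\Op(L)$ has finite index and contains the monodromy group, we have an algebraic period map $\M\to\Gamma\backslash\D$. One can always take $\Gamma=\Op(L)$. For polarized families of $K3^{[2]}$ type one can take $\Gamma=\Ost(L)$ (\cite[\S3]{GHS10}, \cite[Remark 3.15]{GHS13}).

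For the six families the period map is dominant and generically finite, by the references given in the respective sections. The lattice $L$ is determined by the norm and divisibility of the polarization (\cite[\S3]{GHS10}), and has the form
\[
L_{K}=2U\oplus2E_{8}\oplus K
\]
with $K$ negative-definite of rank $2$.

\subsection{Modular forms}\label{ssec:modular}

Let $\mathcal{L}=\mathcal{O}(-1)|_{\D}$, with the Hermitian metric $(z,\bar z)$. A modular form of weight $k$ and character $\chi\in\{1,\det\}$ is a $\Gamma$-invariant section $\Phi$ of $\mathcal{L}^{\otimes k}\otimes\chi$, required to be holomorphic at the cusps if $b\leq2$. We also view it as a function of degree $-k$ on the cone over $\D$ with $\Phi\circ\gamma=\chi(\gamma)\Phi$. Its pointwise norm is denoted by $|\Phi|$, and the space of cusp forms by $S_{k}(\Gamma,\chi)$. We use three classical facts (see \cite{BB}, \cite[\S6]{GHS13}).

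\begin{itemize}
\item[(a)] There is an $\Op(L_{\R})$-equivariant isomorphism $K_{\D}\simeq\mathcal{L}^{\otimes b}\otimes\det$. By homogeneity, the resulting metric on $K_{\D}$ is that of an invariant volume form ${\rm vol}$.
\item[(b)] The volume of $\Gamma\backslash\D$ is finite, and $|\Phi|$ is bounded if $\Phi$ is a cusp form.
\item[(c)] For sufficiently divisible $l$, $\dim S_{l}(\Gamma,1)$ grows like $l^{b}$. Also $S_{k}(\Gamma,\det)\neq0$ for some $k\geq b$. Both follow from the ampleness of $\mathcal{L}$ on the Baily-Borel compactification.
\end{itemize}

Borcherds' form $\Phi_{12}$ has weight $12$ and character $\det$ for $\Op(2U\oplus3E_{8})$. A primitive embedding $K\subset E_{8}$ embeds $L_{K}$ in $2U\oplus 3E_{8}$. Let $\pm\delta_{1},\dots,\pm\delta_{\rho}$ be the roots of $E_{8}$ orthogonal to $K$. If $\rho>0$, the \textit{quasi-pullback} is a nonzero cusp form
\begin{equation}\label{eqn:quasi}
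\Phi_{K}=\left.\frac{\Phi_{12}}{\prod_{i}(\delta_{i},\cdot)}\right|_{\D}\ \in\ S_{12+\rho}(\Ost(L_{K}),\det)
\end{equation}
(\cite{Bo}, \cite{BKPSB}, \cite[\S8]{GHS13}). Our lattices $K$ are $2A_{1}$ or have prime determinant. They have no proper even overlattice, so primitivity is automatic. We realize $E_{8}$ in $\Q^{8}$ with $(e_{i},e_{j})=-\delta_{ij}$. Its roots are the $\pm e_{i}\pm e_{j}$ and the vectors $(\pm\frac12,\dots,\pm\frac12)$ with an even number of minus signs.

\subsection{Incidence varieties}\label{ssec:incidence}

Let $E$ be a vector bundle on a Grassmannian $G$ whose general section has smooth irreducible zero locus. Let $F_{n}\subset\proj H^{0}(E)\times G^{n}$ be the irreducible variety of $([s],p_{1},\dots,p_{n})$ with $s$ general and $s(p_{i})=0$. We say that $p_{1},\dots,p_{n}$ are \textit{independent} if $H^{0}(E)\to\bigoplus_{i}E_{p_{i}}$ is surjective.

\begin{lemma}\label{lem:rational}
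Suppose that some section $s$ vanishes at $n$ independent points, and that $ds\colon T_{p}G\to E_{p}$ is surjective at one of them. Then $F_{n}$ is rational.
\end{lemma}

\begin{proof}
Let $B$ be the set of all $([s],p_{1},\dots,p_{n})$ such that the $p_{i}$ are independent zeros of $s$. It is the projectivization of a vector bundle on an open set of $G^{n}$, hence irreducible and rational. Surjectivity of $ds$ at $p_{i}$ is an open condition on $B$. It is nonempty for one $i$, and so for every $i$ by symmetry. At a general point of $B$, therefore, all the $p_{i}$ follow any small deformation of $s$, by the implicit function theorem. Thus $B$ dominates $\proj H^{0}(E)$, and $B\cap F_{n}$ is a nonempty open subset of both $B$ and $F_{n}$.
\end{proof}

\section{Cusp forms and pluricanonical forms}\label{sec:cusp}

In this section we prove the result from which all our lower bounds for $\kappa$ follow. Let $\pi\colon\F\to\M$, $L$ and $\Gamma$ be as in \S\ref{ssec:HSV}, with fibers of dimension $2d$. Assume that the period map is dominant and generically finite, so that $\dim\M=b$.

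\begin{theorem}\label{thm:cusp}
Suppose that $S_{k}(\Gamma,\det)\neq0$ with $k\geq b$, and let $n\geq1$.
\begin{enumerate}
\item If $b+dn=k$, then $\Fn$ has positive geometric genus.
\item If $b+dn>k$, then $\kappa(\Fn)=b$.
\end{enumerate}
\end{theorem}

We shrink $\M$ so that it is smooth and quasi-projective, $\pi$ is projective, and the local lifts of the period map to $\D$ are local isomorphisms. Let $\Fncpt$ be any smooth projective compactification of $\Fn$, with a K\"ahler form $h$. Norms of differential forms are taken with respect to $h$, and $C$ denotes various constants.

Put $r=dn$. A fiber $X^{n}$ of $\pi_{n}\colon\Fn\to\M$ has dimension $2r$, and a symplectic form $\sigma$ on $X$ gives the symplectic form $\sigma_{n}=\sum_{i}p_{i}^{*}\sigma$ on $X^{n}$. Taking $\sigma$ normalized on each fiber, we obtain a well-defined function
\[
u=|\sigma_{n}|\colon\Fn\to\R.
\]

\begin{lemma}\label{lem:bounded}
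There is a Zariski open set $W\subset\Fncpt$, with complement of codimension $\geq2$, such that $u$ is bounded near every point of $W$.
\end{lemma}

\begin{proof}
We first check that $\int_{X^{n}}u^{2}h^{2r}$ is the same for all fibers. Since $H^{1}(X)=0$, the class of $h|_{X^{n}}$ is $\sum_{i}p_{i}^{*}h_{i}$ with $h_{i}\in H^{1,1}(X)$. The $h_{i}$ are flat along $\M$, so the numbers $q(h_{i},h_{i})$ are constant. For normalized $\sigma$, \eqref{eqn:Fujiki} gives
\[
\int_{X^{n}}(h+t\sigma_{n}+t\bar\sigma_{n})^{2r}=C\prod_{i=1}^{n}\bigl(q(h_{i},h_{i})+2t^{2}\bigr)^{d}.
\]
The right side does not depend on the fiber. The coefficient of $t^{2}$ on the left is a fixed positive multiple of $\int\sigma_{n}\wedge\bar\sigma_{n}\wedge h^{2r-2}$, and hence of $\int u^{2}h^{2r}$.

The relative tangent bundle of $\pi_{n}$ defines a rational section of a Grassmann bundle of $T_{\Fncpt}$. Let $W$ be its domain of definition, whose complement has codimension $\geq2$. On $W$ we have a subbundle of the tangent bundle, which is involutive by continuity. By the Frobenius theorem, each point of $W$ is the center of a coordinate polydisc $\Delta^{b}\times\Delta^{2r}$ in which this subbundle is tangent to the slices $P=\{s\}\times\Delta^{2r}$. We may assume that $h$ is comparable with the Euclidean metric there.

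Suppose that a slice $P$ meets $\Fn$. Then $P\cap\Fn$ is connected and dense in $P$, and $\pi_{n}$ is constant on it. As the fibers are compact, the whole of $P$ lies in one fiber. The coefficients of the normalized form $\sigma_{n}|_{P}$ are thus holomorphic functions on $\Delta^{2r}$, and by the first paragraph their $L^{2}$ norms are bounded independently of $s$. By the mean value inequality they are bounded on $\frac12\Delta^{2r}$, again independently of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
Take $0\neq\Phi\in S_{k}(\Gamma,\det)$ and put $j=k-b$, so that $0\leq j\leq r$. The period map pulls $\mathcal{L}$ back to $\lambda=\pi_{*}\Omega^{2}_{\pi}$, with the metric $q(\sigma,\bar\sigma)$. By (a), $\Phi$ pulls back to a section of $K_{\M}\otimes\lambda^{\otimes j}$. Write it locally as $\eta\otimes\sigma^{\otimes j}$, where $\sigma$ is a frame of $\lambda$, and set
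\[
\alpha=\pi_{n}^{*}\eta\wedge\sigma_{n}^{j}.
\]
This does not depend on the frame. Since $\eta$ has top degree on $\M$, it does not depend on how the relative form $\sigma_{n}$ is lifted to an absolute form either. So $\alpha$ is a holomorphic $(b+2j)$-form on $\Fn$.

We show that $\alpha$ extends over $W$. To estimate it at a point, we take $\sigma$ normalized there, and lift $\sigma_{n}$ by the orthogonal projection to the tangent space of the fiber. Then
\[
|\alpha|\leq C\,u^{j}\,|\pi_{n}^{*}\eta|, \qquad
|\pi_{n}^{*}\eta|^{2}\,h^{b+2r}=C\,\pi_{n}^{*}(|\Phi|^{2}{\rm vol})\wedge h^{2r}.
\]
The equality holds because both sides are constant multiples of $\pi_{n}^{*}(\eta\wedge\bar\eta)\wedge h^{2r}$. The integral of its right side over $\Fn$ is $C\int_{X^{n}}h^{2r}\cdot\int_{\M}|\Phi|^{2}{\rm vol}$. This is finite by (b), as the period map has finite degree. By Lemma \ref{lem:bounded}, $\alpha$ is locally square integrable on $W$. Square integrable holomorphic functions extend across analytic subsets, so $\alpha$ is holomorphic on $W$, and then on $\Fncpt$ by Hartogs' theorem. If $j=r$, it is a nonzero canonical form, which proves (1).

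Now let $j<r$. Write a cusp form $\Psi\in S_{m(r-j)}(\Gamma,1)$ locally on $\M$ as $g\,\sigma^{\otimes m(r-j)}$, and set
\[
\omega_{\Psi}=g\cdot(\alpha\wedge\sigma_{n}^{r-j})^{\otimes m}=g\cdot(\pi_{n}^{*}\eta\wedge\sigma_{n}^{r})^{\otimes m}.
\]
This is a well-defined $m$-canonical form on $\Fn$. It is nonzero if $\Psi\neq0$, because $\sigma_{n}$ is symplectic. Normalizing $\sigma$ as before, we find
\[
|\omega_{\Psi}|\leq C\,|\Psi|\,|\alpha|^{m}\,u^{m(r-j)}.
\]
Each factor on the right is locally bounded on $W$. Hence $\omega_{\Psi}$ extends over $W$, and so over $\Fncpt$. We obtain linear injections
\[
S_{m(r-j)}(\Gamma,1)\hookrightarrow H^{0}(\Fncpt,K_{\Fncpt}^{\otimes m}),
\]
and (c) gives $\kappa(\Fn)\geq b$. The opposite inequality is the easy addition formula $\kappa(\Fn)\leq\kappa(X^{n})+\dim\M=b$ of \cite{Ii}.
\end{proof}

\begin{corollary}\label{cor:stable}
We have $\kappa(\Fn)=\dim\M$ for all large $n$.
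\end{corollary}

\begin{proof}
By (c), Theorem \ref{thm:cusp} applies with some $k$.
\end{proof}

This is the last assertion of Theorem \ref{thm:main}. For the last two rows of the table, it remains to exhibit one cusp form for each family.

\begin{remark}
When $d$ divides $k-b$, part (2) could also be deduced from part (1) by a much deeper result, namely Kawamata's inequality involving the variation \cite{Ka}, applied to $\F_{n+1}\to\Fn$. The weights in \S\ref{sec:IR} and \S\ref{ssec:IKKR} do not satisfy this divisibility.
\end{remark}

\section{Lines on cubic fourfolds}\label{sec:BD}

In this section we treat the BD column. The variety $F(Y)$ of lines on a smooth cubic fourfold $Y$ is of $K3^{[2]}$ type, with $K=A_{2}$ (\cite{BD}). The complement of $A_{2}$ in $E_{8}$ is $E_{6}$, which has $72$ roots. So $\Phi_{K}$ has weight $48=20+2\cdot14$. Theorem \ref{thm:cusp} gives $\kappa(\F_{14})\geq0$, and $\kappa(\Fn)=20$ for $n\geq15$.

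The equation of $Y$ defines a section of the bundle $E$ on $G(2,6)$ with fibers $H^{0}(\mathcal{O}_{l}(3))$. It vanishes transversally along $F(Y)$. In the notation of \S\ref{ssec:incidence}, we have $\Fn=F_{n}/{\rm PGL}_{6}$.

\begin{proposition}\label{prop:BD}
The variety $F_{13}$ is rational, so $\F_{13}$ is unirational.
\end{proposition}

\begin{proof}
Call lines $l_{i}\subset\proj^{N}$ \textit{$e$-independent} if $H^{0}(\mathcal{O}_{\proj^{N}}(e))\to\bigoplus_{i}H^{0}(\mathcal{O}_{l_{i}}(e))$ is surjective. By Lemma \ref{lem:rational}, it suffices to find thirteen $3$-independent lines on a smooth cubic fourfold.

Let $Y\subset\proj^{N}$ be a smooth cubic with $N=4$ or $5$, and let $H$ be a general hyperplane. The lines on $Y$ form an irreducible family which covers $Y$, so general lines of $Y$ meet $H$ in general points of $Y\cap H$. Suppose that $Y\cap H$ contains $a$ lines which are $e$-independent, that $Y$ contains $c$ lines which are $(e-1)$-independent, and that
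\[
a(e+1)+c\leq h^{0}(\mathcal{O}_{Y\cap H}(e)).
\]
Independence is an open condition, so we may take the $c$ lines general. We claim that the $a+c$ lines are then $e$-independent.

Indeed, a general point of $Y\cap H$ imposes a new condition on any nonzero space of sections. By the inequality, forms of degree $e$ on $H$ therefore take arbitrary values on the $a$ lines and at the $c$ points where the other lines meet $H$. Given sections on all the lines, we first match them on $H$. We then remove the error on the $c$ lines by adding the equation of $H$ times a form of degree $e-1$. This proves the claim.

One line is $0$-independent. Two skew lines, which exist on every smooth cubic of dimension $\geq2$, are $e$-independent for all $e\geq1$. Starting from these, we apply the claim five times, from left to right:
\begin{center}
\begin{tabular}{cccccc}
\toprule
$(N,e)$ & $(5,1)$ & $(4,2)$ & $(5,2)$ & $(4,3)$ & $(5,3)$ \\ \midrule
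$a+c$ & $2+1$ & $2+2$ & $4+3$ & $2+4$ & $6+7$ \\
$a(e+1)+c$ & 5 & 8 & 15 & 12 & 31 \\
$h^{0}(\mathcal{O}_{Y\cap H}(e))$ & 5 & 10 & 15 & 19 & 34 \\ \bottomrule
\end{tabular}
\end{center}
The last column gives the thirteen lines.
\end{proof}

\section{Debarre-Voisin fourfolds}\label{sec:DV}

In this section we treat the DV column. Let $E$ be the bundle on $G(6,10)$ with fiber $\bigwedge^{3}W^{\vee}$ at $[W]$, so that $H^{0}(E)=\bigwedge^{3}(\C^{10})^{\vee}$. The zero locus of a general section is of $K3^{[2]}$ type, with a polarization of norm $22$ and divisibility $2$ (\cite{DV}). Hence
\[
K=\begin{pmatrix}-2&1\\1&-6\end{pmatrix}\simeq\langle e_{1}-e_{2},\ e_{2}+e_{3}+2e_{4}\rangle\subset E_{8}.
\]
The roots $(x_{i})$ orthogonal to $K$ are the $24$ roots $\pm e_{i}\pm e_{j}$ with $i,j\geq5$, and the $16$ half-integral roots with $x_{1}=x_{2}=x_{3}=-x_{4}$. So $\Phi_{K}$ has weight $32=20+2\cdot6$. Theorem \ref{thm:cusp} gives $\kappa(\F_{6})\geq0$, and $\kappa(\Fn)=20$ for $n\geq7$. Here $\Fn=F_{n}/{\rm PGL}_{10}$.

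\begin{proposition}\label{prop:DV}
The variety $F_{5}$ is rational, so $\F_{5}$ is unirational.
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem:rational} near five coordinate subspaces. Index a basis $v_{ij}=v_{ji}$ of $\C^{10}$ by the edges of the complete graph on $\{1,\dots,5\}$, and let $x_{ij}$ be the dual basis. Let $W_{i}$ be spanned by the six edges which miss the vertex $i$. We omit the sign $\wedge$. Of the $120$ monomials in $\bigwedge^{3}\C^{10}$, exactly $30$ cover all five vertices. These consist of an \textit{isolated edge} and a disjoint path of length two, and there are three for each isolated edge.

\textit{A transversal section.} Put $(y_{1},y_{2},y_{3})=(x_{12},x_{23},x_{34})$ and $(z_{1},z_{2},z_{3})=(x_{24},x_{14},x_{13})$. These are coordinates on $W_{5}$. The section
\[
s_{0}=x_{15}\,y_{2}y_{3}+x_{25}\,z_{2}z_{3}+x_{35}(z_{1}z_{2}+y_{1}y_{3})+x_{45}(y_{1}y_{2}+z_{1}z_{3})
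\]
vanishes at $W_{5}$. The cokernel of $ds_{0}$ there is the degree $3$ part of the quotient of $\bigwedge W_{5}^{\vee}$ by the four $2$-forms multiplying the $x_{k5}$. In this quotient $y_{1}y_{2}y_{3}=z_{1}z_{2}z_{3}=0$, and the $y_{i}y_{j}$ span the same space as the $z_{i}z_{j}$. So every cubic monomial is a multiple of $y_{1}y_{2}y_{3}$ or $z_{1}z_{2}z_{3}$, hence zero. Thus $ds_{0}$ is surjective at $W_{5}$.

\textit{Independent points.} The six monomials of $s_{0}$ cover all vertices, and their isolated edges $15,25,35,12,45,13$ are distinct. For each $i<j$ we can therefore choose a covering monomial
\[
\mu_{ij}=v_{ij}v_{km}v_{lm}, \qquad \{i,j,k,l,m\}=\{1,\dots,5\},
\]
whose dual does not occur in $s_{0}$. For each $i<j$, with $k,l$ as just chosen, add $t\,v_{ij}$ to the generator $v_{kl}$ of $W_{i}$. Call the resulting subspaces $W_{i}(t)$, and note that $W_{5}(t)=W_{5}$. The space $S(t)=\sum_{i}\bigwedge^{3}W_{i}(t)$ has dimension at most $100$.

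As $t\to0$, each of the $90$ monomials which miss a vertex is a limit of vectors of $S(t)$. Next fix $i<j$. Take the product of the generators labelled $kl,km,lm$ in $W_{i}(t)$, subtract the same product in $W_{j}(t)$, and divide by $t$. The limit is a signed sum of monomials. Each consists of two edges of the triangle $klm$, together with an edge $ia$ with $a>i$ or an edge $ja$ with $a>j$. Such a monomial covers both $i$ and $j$ only if this edge is $ij$. That happens exactly once, and gives $\pm\mu_{ij}$.

For small $t\neq0$, it follows that $\dim S(t)=100$, so the five points $W_{i}(t)$ are independent. Moreover, $S(t)$ tends to the span of the $90$ monomials and the ten $\mu_{ij}$. Since $s_{0}$ annihilates this span, there are sections $s_{t}\to s_{0}$ annihilating $S(t)$. They vanish at all the $W_{i}(t)$, and $ds_{t}$ is surjective at $W_{5}$ for small $t$. Lemma \ref{lem:rational} applies.
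\end{proof}

\section{Lehn-Lehn-Sorger-van Straten eightfolds}\label{sec:LLSS}

In this section we deduce the LLSS column from \S\ref{sec:BD}. For a general cubic fourfold $Y$, the space of generalized twisted cubics on $Y$ contracts to a symplectic eightfold $Z(Y)$ of $K3^{[4]}$ type (\cite{LLSS}, \cite{AL}). Its polarization has norm $2$ and divisibility $2$ (see \cite{De}), so again $K=A_{2}$.

We take $\Gamma=\Op(L_{K})$. It is generated by $\Ost(L_{K})$ and $-{\rm id}$, because the discriminant group is $\Z/3$. As $\Phi_{K}$ has even weight and $\det(-{\rm id})=1$, we have $\Phi_{K}\in S_{48}(\Gamma,\det)$. Since $48=20+4\cdot7$, Theorem \ref{thm:cusp} gives $\kappa(\F_{7})\geq0$, and $\kappa(\Fn)=20$ for $n\geq8$.

\begin{proposition}
The variety $\F_{6}$ is unirational.
\end{proposition}

\begin{proof}
Let $l,l'$ be general lines on $Y$ and let $x\in l$. The plane $\langle x,l'\rangle$ cuts $Y$ in $l'$ and a conic $Q$ through $x$, and $l\cup Q$ is a generalized twisted cubic. By Voisin \cite[Proposition 4.8]{Vo}, its image in $Z(Y)$ does not depend on $x$, and the resulting map $F(Y)\times F(Y)\dashrightarrow Z(Y)$ is dominant. The construction is algebraic in $(Y,l,l',x)$. Applied to six pairs of lines, it gives a dominant rational map to $\F_{6}$ from the rational variety $F_{13}$ of Proposition \ref{prop:BD}.
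\end{proof}

\section{Varieties of sums of powers}\label{sec:IR}

In this section we treat the IR column. For a general cubic form $f$ in six variables, let $VSP(f)$ be the closure, in the Hilbert scheme, of the set of those $\{[l_{1}],\dots,[l_{10}]\}$ for which $f=\sum_{i}c_{i}l_{i}^{3}$ with $c_{i}\in\C$. By this definition, the affine space of all $(c_{i},l_{i})_{i}$ dominates $\F_{1}$. So $\F_{1}$ is unirational, as observed in \cite{IR}.

The fourfold $VSP(f)$ is of $K3^{[2]}$ type, with a polarization of norm $38$ and divisibility $2$ (\cite{IR}, \cite{IR2}). Hence
\[
K=\begin{pmatrix}-2&1\\1&-10\end{pmatrix}\simeq\langle e_{1}-e_{2},\ e_{2}+e_{3}+2e_{4}+2e_{5}\rangle\subset E_{8}.
\]
The roots orthogonal to $K$ are $\pm(e_{4}-e_{5})$, the $12$ roots $\pm e_{i}\pm e_{j}$ with $i,j\geq6$, and the $16$ half-integral roots with $x_{1}=x_{2}=-x_{3}$ and $x_{4}=-x_{5}$. So $\Phi_{K}$ has weight $27<20+2\cdot4$, and Theorem \ref{thm:cusp} gives $\kappa(\Fn)=20$ for $n\geq4$.

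\begin{remark}
This embedding is noted in \cite[Remark 7.2]{Ma}, where the bound $n=4$ is suggested. It could not be used there because the weight is odd.
\end{remark}

\section{Double EPW varieties}\label{sec:EPW}

In this section we treat the last two columns. In both cases $\F_{0}=\M$ is the quotient by ${\rm PGL}_{6}$ of an open set of the Lagrangian Grassmannian of $\bigwedge^{3}\C^{6}$, so it is unirational. A general Lagrangian subspace determines a normal degeneracy locus $Y$, in $\proj^{5}$ for the sextics (\cite{OG}) and in $G(3,6)$ for the cubes (\cite{IKKR}). The symplectic manifold $X$ is a double cover of $Y$, \'etale over the smooth locus $Y^{\circ}$, and the covering involution sends $\sigma$ to $-\sigma$.

Because of this involution, the family $\F\to\M$ is not unique. Our argument applies to every choice, including that of \cite{Ma}. To see that one exists, note that the varieties $Y$ descend to $\M$, and consider the geometric generic fiber. The cover $X\to Y$ restricts to the universal cover of $Y^{\circ}$. Hence $\sigma\otimes\sigma$ spans an intrinsic, and therefore Galois-stable, line of sections of $(\Omega^{2}_{Y^{\circ}})^{\otimes2}$. Choose a generator defined over $\C(\M)$. Its two square roots in $\Omega^{2}_{Y^{\circ}}$ form a double cover of $Y^{\circ}$ defined over $\C(\M)$. Normalizing $Y$ in this cover and spreading out gives $\F$.

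For both families we have
\[
K=2A_{1}\simeq\langle e_{1}-e_{2},\ e_{1}+e_{2}\rangle\subset E_{8}.
\]
The roots orthogonal to $K$ are the $60$ roots $\pm e_{i}\pm e_{j}$ with $i,j\geq3$, so $\Phi_{K}$ has weight $42$.

\subsection{Double EPW sextics}\label{ssec:OG}

These are of $K3^{[2]}$ type with a polarization of norm $2$, so we may take $\Gamma=\Ost(L_{K})$. Since $42=20+2\cdot11$, Theorem \ref{thm:cusp} gives $\kappa(\F_{11})\geq0$, and $\kappa(\Fn)=20$ for $n\geq12$.

\subsection{Double EPW cubes}\label{ssec:IKKR}

These are of $K3^{[3]}$ type, with a polarization of norm $4$ and divisibility $2$. We take $\Gamma=\Op(L_{K})$. It is generated by $\Ost(L_{K})$ and the exchange $\iota$ of the two copies of $A_{1}$, which has determinant $-1$.

We use Gritsenko's lifting in the following form (\cite{Gr}, \cite{CG}). Let $N$ be an even negative-definite lattice, and let $\phi$ be a holomorphic Jacobi form of weight $k$ and index $1$ for $N(-1)$ with zero constant term. Then $\phi$ is the first Fourier-Jacobi coefficient of a modular form ${\rm Lift}(\phi)$ of weight $k$ and trivial character for $\Ost(2U\oplus N)$. The map ${\rm Lift}$ is linear and commutes with ${\rm O}(N)$.

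\begin{lemma}
We have $S_{60}(\Gamma,\det)\neq0$.
\end{lemma}

\begin{proof}
Changing the signs of $e_{2}$ and $e_{3}$ extends $\iota$ to an isometry of $2U\oplus3E_{8}$ of determinant $1$. This fixes both $\Phi_{12}$ and the denominator $\pm\prod_{3\leq i<j}(x_{i}^{2}-x_{j}^{2})$ in \eqref{eqn:quasi}. Hence $\Phi_{K}\circ\iota=\Phi_{K}$ as functions.

Let $\Theta$ be the Jacobi theta series of $2E_{8}$, of weight $8$, and let $E_{4,1},E_{6,1}$ be the Jacobi-Eisenstein series of index $1$. Then
\[
\phi=\Theta(\tau,w)\bigl(E_{4,1}(\tau,z_{1})E_{6,1}(\tau,z_{2})-E_{6,1}(\tau,z_{1})E_{4,1}(\tau,z_{2})\bigr)
\]
is a Jacobi form of weight $18$ for $N=2E_{8}\oplus2A_{1}$. It has zero constant term and changes sign under $\iota$. It is nonzero, because at $z_{2}=0$ the bracket is the nonzero Jacobi cusp form $144\,\phi_{10,1}$ of \cite[\S3]{EZ}. The product $\Phi_{K}\cdot{\rm Lift}(\phi)$ is therefore a nonzero cusp form of weight $60$, and it transforms by $\det$ under both $\Ost(L_{K})$ and $\iota$.
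\end{proof}

Since $60<20+3\cdot14$, Theorem \ref{thm:cusp} gives $\kappa(\Fn)=20$ for $n\geq14$. The proof of Theorem \ref{thm:main} is complete.

\end{document}
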